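\documentclass{article}
\usepackage{indentfirst,amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}

\begin{document}
\title{A short proof of the minimal extension theorem for weakly group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
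\maketitle

\begin{abstract}
We give a short proof of the theorem of Ostrik and Yu that a slightly degenerate weakly group-theoretical fusion category $\C$ has a minimal non-degenerate extension. Namely, among the weakly group-theoretical non-degenerate fusion categories containing $\C$, any one of least Frobenius-Perron dimension is such an extension. The proof uses no Witt groups, no classification of cores and no fusion $2$-categories. We also give a direct proof of their theorem on splitting off a pointed factor.
\end{abstract}

\section{Introduction}
All categories below are linear over a fixed algebraically closed field $\K$ of characteristic zero.

Let $\M$ be a fusion category with a braiding $c$, and let $\C\subseteq\M$ be a fusion subcategory. The objects $Y\in\M$ with $c_{Y,X}c_{X,Y}=\mathrm{id}$ for all $X\in\C$ form the centralizer $\C'_\M$, and $\C':=\C'_\C$ is the M\"uger center of $\C$. One calls $\C$ non-degenerate if $\C'=\Vect$, and slightly degenerate if $\C'$ is the category $\sVec$ of super vector spaces. When $\M$ is non-degenerate and $\C'_\M=\C'$, one says that $\M$ is a minimal extension of $\C$.

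M\"uger conjectured that minimal extensions always exist \cite[Conjecture 5.2]{Mu2}, and Drinfeld found counterexamples with Tannakian M\"uger center; see \cite{JOY} for the present state of that case. The main purpose of this paper is to give a simple proof of the following result of Ostrik and Yu \cite[Theorem 3.5]{OY}.

\begin{theo}[Theorem \ref{main}]\label{intro1}
If a slightly degenerate fusion category $\C$ is weakly group-theoretical, then $\C$ has a minimal extension, and the extension can be chosen weakly group-theoretical.
\end{theo}

We know of two earlier proofs of existence. In \cite{OY}, the problem is translated into the Witt group over $\sVec$ of \cite{DNO}, and $\C$ is replaced by its core in the sense of \cite[section 5]{DGNO}. The proof is completed by Natale's classification of the cores of weakly group-theoretical braided fusion categories \cite[Theorem 1.1]{Na}, which carries most of the difficulty. Johnson-Freyd and Reutter \cite{JR} proved the much stronger statement that every slightly degenerate fusion category has a minimal extension, by computing an obstruction in the Drinfeld center of a fusion $2$-category. We do not reprove that statement.

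Our proof is independent of these results. Take a weakly group-theoretical non-degenerate $\M\supseteq\C$ of least dimension, and put $\D=\C'_\M$. A non-trivial connected \'etale algebra in $\D$, or a non-trivial non-degenerate subcategory of $\D$, would allow us to shrink $\M$, so $\D$ has neither. The key point is that a braided fusion category without such algebras embeds into every fusion category Morita equivalent to it. Hence $\D$ itself is nilpotent, and a look at its invertible objects shows that $\D=\sVec$.

We also reprove the second main result of Ostrik and Yu \cite[Theorem 4.5]{OY}. It is the case $H=\Z_d$, with $d$ square-free, of the following statement, where $\C(H,q)$ is the pointed category of a metric group $(H,q)$ and $\C_G^0$ is the de-equivariantization of $\Rep(G)'_\C$.

\begin{theo}[Theorem \ref{factor}]\label{intro2}
Let $\C$ be a non-degenerate fusion category of Frobenius-Perron dimension $nd$, where $n,d$ are coprime positive integers, and let $\FPdim(V)^2$ be prime to $d$ for every simple $V\in\C$. If $\C_G^0\cong\C(H,q)\boxtimes\A$ for some Tannakian subcategory $\Rep(G)\subseteq\C$ and some metric group $(H,q)$ of order $d$, then $\C\cong\C(H,q)\boxtimes\C(H,q)'_\C$.
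\end{theo}

The proof in \cite{OY} rests on the obstruction theory and classification of $G$-crossed extensions \cite{ENO2}. For square-free $d$, Burciu and Palcoux \cite{BP} later removed the hypothesis on $\C_G^0$, by means of Burnside's vanishing property for the $S$-matrix. We keep this hypothesis, and obtain the theorem directly from the crossed braiding.

Section \ref{prelim} lists the standard facts on which the proof of Theorem \ref{intro1} depends. That proof occupies section \ref{minext}. Section \ref{structure}, which is independent of section \ref{minext}, contains the proof of Theorem \ref{intro2}.

\section{Preliminaries}\label{prelim}
In this section we fix notation and state the results that will be quoted. Our terminology follows \cite{DGNO,EGNO}.

\subsection{Fusion categories}
For a fusion category $\C$, we write $\one$ for the unit object, $G(\C)$ for the group of isomorphism classes of invertible objects, and $\Y(\C)$ for the Drinfeld center. Put $\C^{(0)}=\C$, and let $\C^{(j+1)}$ be the fusion subcategory generated by the objects $X\otimes X^*$ with $X\in\C^{(j)}$ simple. Then $\C$ is nilpotent if $\C^{(j)}=\Vect$ for some $j$ \cite{GN}, and weakly group-theoretical if it is Morita equivalent to a nilpotent fusion category \cite{ENO3}. In the latter case $\FPdim(\C)$ is an integer, because this is so for nilpotent categories and $\FPdim$ is a Morita invariant.

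\begin{itemize}
\item[(F1)] If $\C$ is weakly group-theoretical, then so are $\Y(\C)$, the fusion subcategories of $\C$, and the fusion categories receiving a surjective tensor functor from $\C$ \cite[Proposition 4.1]{ENO3}.

\item[(F2)] A tensor functor $F$ between fusion categories is fully faithful if $\Hom(F(X),\one)=0$ for every simple $X\ncong\one$. Indeed, $F$ is always faithful, and the hypothesis implies that $\Hom(X,Y)\cong\Hom(Y^*\otimes X,\one)$ and $\Hom(F(X),F(Y))\cong\Hom(F(Y^*\otimes X),\one)$ have the same dimension.
\end{itemize}

\subsection{Braided fusion categories}
An inclusion of braided fusion categories always means a fully faithful braided tensor functor.

\begin{itemize}
\item[(F3)] Drinfeld centers of fusion categories are non-degenerate, Morita equivalent fusion categories have braided equivalent centers, and $\C\subseteq\Y(\C)$ if $\C$ is braided \cite[sections 2.3 and 2.6]{DMNO}.

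\item[(F4)] If $\B$ is a fusion subcategory of a non-degenerate $\M$, then $(\B'_\M)'_\M=\B$ \cite[Theorem 3.10]{DGNO}. Consequently, $\B$ and $\B'_\M$ have the same M\"uger center $\B\cap\B'_\M$.
\end{itemize}

For a braided fusion category $\D$, the scalars $q(g)=c_{g,g}$ define a quadratic form on the abelian group $G(\D)$, with bicharacter $b(g,h)=c_{h,g}c_{g,h}$. Thus
\begin{align*}
q(gh)=q(g)q(h)b(g,h),\qquad q(g^k)=q(g)^{k^2},\qquad b(g,g)=q(g)^2.
\end{align*}
A subgroup $H\subseteq G(\D)$ spans a pointed subcategory $\C(H,q)$. It is determined by $q|_H$ up to braided equivalence \cite[section 8.4]{EGNO}, and it is non-degenerate exactly when $b$ is non-degenerate on $H$; then $(H,q)$ is called a metric group. If $\D$ is slightly degenerate, $\delta$ denotes the non-trivial simple object of $\D'$, so that $\delta^2=\one$ and $q(\delta)=-1$.

\subsection{\'Etale algebras}
A connected \'etale algebra in a braided fusion category $\D$ is a commutative separable algebra $A$ with $\dim\Hom(\one,A)=1$. As in \cite{DMNO}, we call $\D$ completely anisotropic if $\one$ is its only connected \'etale algebra.

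\begin{itemize}
\item[(F5)] If $g\in G(\D)$ and $q(g)=1$, then the sum of the distinct powers of $g$ is a connected \'etale algebra. Indeed, $q$ is trivial on $\langle g\rangle$, so $\C(\langle g\rangle,q)$ is Tannakian, and this sum is its regular algebra \cite[Example 3.3]{DMNO}.

\item[(F6)] Let $\N$ be a fusion category, and let $F:\D\to\N$ be the composition of a braided tensor functor $\D\to\Y(\N)$ with the forgetful functor. If $R$ is the right adjoint of $F$, then $R(\one)$ is a connected \'etale algebra in $\D$ \cite[Lemma 3.5]{DMNO}.

\item[(F7)] Let $A$ be a connected \'etale algebra in a non-degenerate $\M$. The right $A$-modules form a fusion category $\M_A$, and $X\mapsto X\otimes A$ is a surjective tensor functor $\M\to\M_A$. The dyslectic modules form a fusion subcategory $\M_A^0$, which is braided and non-degenerate, with
\begin{align*}
\FPdim(\M_A^0)=\FPdim(\M)/\FPdim(A)^2.
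\end{align*}
On a fusion subcategory centralizing $A$, the functor $X\mapsto X\otimes A$ takes values in $\M_A^0$ and is braided. See \cite[sections 3.3--3.5, Corollaries 3.30 and 3.32]{DMNO}.
\end{itemize}

\section{On the existence of minimal extensions}\label{minext}
In this section we prove Theorem \ref{intro1}. Our first lemma takes the place of the classification of cores.

\begin{lemm}\label{nilp}
A completely anisotropic weakly group-theoretical braided fusion category $\D$ is nilpotent.
\end{lemm}
\begin{proof}
Let $\N$ be a nilpotent fusion category Morita equivalent to $\D$. By (F3) we have a tensor functor
\begin{align*}
F:\D\subseteq\Y(\D)\cong\Y(\N)\longrightarrow\N,
\end{align*}
and by (F6) its right adjoint $R$ satisfies $R(\one)=\one$. Thus $\Hom(F(X),\one)\cong\Hom(X,\one)$ for all $X$, and (F2) shows that $F$ identifies $\D$ with a fusion subcategory of $\N$. Hence $\D^{(j)}\subseteq\N^{(j)}=\Vect$ for large $j$.
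\end{proof}

\begin{lemm}\label{svec}
Let $\D$ be a slightly degenerate fusion category which is nilpotent and completely anisotropic. If $\Vect$ is the only non-degenerate fusion subcategory of $\D$, then $\D=\sVec$.
\end{lemm}
\begin{proof}
We first show that $G(\D)=\{\one,\delta\}$. On the radical of $b$, the form $q$ is a homomorphism to $\{\pm1\}$, and it is injective by (F5). So the radical is $\{\one,\delta\}$. The element $\delta$ is not a square, since $\delta=g^2$ would give
\begin{align*}
-1=q(\delta)=q(g)^4=b(g,g)^2=b(g,\delta)=1.
\end{align*}
Therefore some homomorphism $G(\D)\to\{\pm1\}$ sends $\delta$ to $-1$. Its kernel $H$ is a complement to the radical, so $\C(H,q)$ is non-degenerate. By hypothesis $H$ is trivial, and $G(\D)=\{\one,\delta\}$.

It remains to show that $\D$ is pointed. If it is not, nilpotency gives an index $j$ such that $\D^{(j+1)}$ is pointed while $\D^{(j)}$ has a non-invertible simple object $X$. Then $X\otimes X^*\ncong\one$ is a sum of invertible objects in which $\one$ occurs exactly once. So $\delta$ occurs in it, which means that $\delta\otimes X\cong X$. Now consider the scalar
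\begin{align*}
t(X):\quad\one\xrightarrow{\ \mathrm{coev}\ }X\otimes X^*\xrightarrow{\ c_{X,X^*}\ }X^*\otimes X\xrightarrow{\ \mathrm{ev}\ }\one,
\end{align*}
which depends only on the isomorphism class of $X$. It is non-zero, because $\mathrm{coev}$ and $\mathrm{ev}\circ c_{X,X^*}$ are non-zero and $\one$ has multiplicity one in the semisimple object $X\otimes X^*$. Since $\delta$ centralizes $X$, the two closed strands in the diagram of $t(\delta\otimes X)$ can be pulled apart, so
\begin{align*}
t(X)=t(\delta\otimes X)=t(\delta)\,t(X)=-t(X).
\end{align*}
This is a contradiction.
\end{proof}

\begin{theo}\label{main}
Let $\C$ be a slightly degenerate weakly group-theoretical fusion category. Among the weakly group-theoretical non-degenerate fusion categories containing $\C$ there is one of least Frobenius-Perron dimension, and any such category $\M$ is a minimal extension of $\C$.
\end{theo}
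\begin{proof}
By (F1) and (F3) the class in question contains $\Y(\C)$. The dimensions of its members are positive integers, so $\M$ exists. Put $\D=\C'_\M$. It is weakly group-theoretical by (F1), and by (F4)
\begin{align*}
\D'=\C\cap\D=\C'=\sVec.
\end{align*}

Let $\B\subseteq\D$ be a non-degenerate fusion subcategory. Then $\B'_\M$ contains $\C$, and it is weakly group-theoretical and non-degenerate by (F1) and (F4). The choice of $\M$ forces $\B'_\M=\M$, so $\B\subseteq\M'=\Vect$.

Next, let $A\in\D$ be a connected \'etale algebra. As $\C$ centralizes $A$, (F7) gives a braided tensor functor
\begin{align*}
F:\C\to\M_A^0,\qquad X\mapsto X\otimes A,
\end{align*}
whose target is non-degenerate and, by (F1), weakly group-theoretical. Suppose that $X\in\C$ is simple and that $\Hom_A(F(X),A)\cong\Hom(X,A)$ is non-zero. Then $X\in\C\cap\D$, so $X$ is $\one$ or $\delta$. The second case cannot occur: $F(\delta)$ is an invertible object with self-braiding $-1$, hence a simple object not isomorphic to the unit object $A$. By (F2), $F$ is fully faithful. The choice of $\M$ now gives
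\begin{align*}
\FPdim(\M)\leq\FPdim(\M_A^0)=\FPdim(\M)/\FPdim(A)^2,
\end{align*}
so $A=\one$. Thus $\D$ is completely anisotropic.

By Lemma \ref{nilp} the category $\D$ is nilpotent, and by Lemma \ref{svec} it equals $\sVec$. That is, $\C'_\M=\C'$.
\end{proof}

\begin{remk}
Integrality also passes to centers, fusion subcategories and surjective images; for the last, see \cite[Corollary 8.36]{ENO1}. If $\C$ is integral, we may therefore minimize over integral categories only, and the same proof gives an integral minimal extension, as in \cite[Remark 3.6]{OY}.
\end{remk}

\begin{remk}
The ingredients have the following origins. Deducing full faithfulness from (F6) and complete anisotropy is a device from the proof of uniqueness of completely anisotropic representatives of Witt classes \cite[Lemma 5.12, Theorem 5.13]{DMNO}. The statement of Lemma \ref{nilp} also follows from \cite[Theorem 1.1]{Na}. The closest argument there, the proof of \cite[Theorem 3.1]{Na}, also starts from $\D\subseteq\Y(\D)$, but proceeds by induction and through a chain of de-equivariantizations. The proof of Lemma \ref{svec} includes proofs of two known facts \cite[Proposition 2.6]{ENO3}: slightly degenerate pointed categories split, and $\delta$ fixes no simple object. The second goes back to \cite{Mu1}. Finally, passing to dyslectic modules and removing a non-degenerate factor are the operations used to build minimal extensions in \cite{LKW} and \cite[Theorem 3.2]{OY}.
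\end{remk}

\section{Pointed factors of certain non-degenerate fusion categories}\label{structure}
In this section we prove Theorem \ref{intro2}. Let $\E=\Rep(G)$ be a Tannakian subcategory of a non-degenerate fusion category $\C$. We use the following description from \cite[section 4.4, Proposition 4.56]{DGNO}. The de-equivariantization $\C_G$ is a faithfully $G$-graded fusion category with trivial component $\C_G^0$. It carries an action of $G$ and a crossed braiding
\begin{align*}
X\otimes Y\cong g(Y)\otimes X\qquad\text{for $X$ of degree $g$}.
\end{align*}
Moreover, $\C\cong(\C_G)^G$ and $\E'_\C\cong(\C_G^0)^G$, the forgetful functor $\E'_\C\to\C_G^0$ is braided, and $\FPdim(\C)=|G|^2\FPdim(\C_G^0)$.

Recall also that if a fusion category has integer Frobenius-Perron dimension, then the number of its invertible objects divides that integer, and $\FPdim(V)^2\in\Z$ for every simple $V$ \cite[Propositions 8.15 and 8.27]{ENO1}.

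\begin{theo}\label{factor}
Let $\C$ be a non-degenerate fusion category with $\FPdim(\C)=nd$, where $n,d$ are coprime positive integers, and let $\FPdim(V)^2$ be prime to $d$ for every simple $V\in\C$. Let $\E=\Rep(G)\subseteq\C$ be a Tannakian subcategory, and suppose that there is a braided equivalence $\C_G^0\cong\C(H,q)\boxtimes\A$, where $(H,q)$ is a metric group of order $d$. Then $\C(H,q)\subseteq\C$, and $\C$ is braided equivalent to $\C(H,q)\boxtimes\C(H,q)'_\C$.
\end{theo}
\begin{proof}
We have $n=|G|^2\FPdim(\A)$, so the algebraic integer $\FPdim(\A)$ lies in $\Z$, and both $|G|$ and $|G(\A)|$ are prime to $d$. Hence $H$ consists of all elements of $G(\C_G^0)=H\times G(\A)$ of order dividing $d$. In particular, $H$ is stable under $G$.

We claim that $G$ fixes every $a\in H$. Given $g\in G$, choose a simple object $W\in\C_G$ of degree $g$. The crossed braiding gives
\begin{align*}
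a\otimes W\cong W\otimes a\cong g(a)\otimes W.
\end{align*}
So tensoring with $h=a^{-1}g(a)\in H$ fixes $W$, and therefore fixes $W\otimes W^*\in\C_G^0$. Let $r$ be the order of $h$. Since $H$ acts freely on the simple objects of $\C(H,q)\boxtimes\A$, the simple summands of $W\otimes W^*$ fall into $\langle h\rangle$-orbits of size $r$, on which multiplicity and dimension are constant. Thus $\FPdim(W)^2/r$ is an algebraic integer. Choose a simple $V\in\C=(\C_G)^G$ whose underlying object contains $W$. That object is a sum of $G$-conjugates of $W$, so $\FPdim(V)$ is an integer multiple of $\FPdim(W)$. Hence $r$ divides both $\FPdim(V)^2$ and $d$. So $r=1$, which proves the claim.

Now let $a\in H$ and choose isomorphisms $u_g:g(a)\to a$. Their failure to be an equivariant structure is a $2$-cocycle $\alpha\in Z^2(G,\K^*)$. For the isomorphisms $u_g^{\otimes|G|}$ the corresponding cocycle is $\alpha^{|G|}$, which is a coboundary, so $a^{|G|}$ has an equivariant structure. Every element of $H$ is of the form $a^{|G|}$. Hence $H$ lies in the image of the forgetful homomorphism
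\begin{align*}
\pi:G(\E'_\C)\to G(\C_G^0).
\end{align*}
The kernel of $\pi$ is $\Hom(G,\K^*)$, whose order is prime to $d$. So the abelian group $\pi^{-1}(H)$ has a subgroup which $\pi$ maps isomorphically onto $H$. As $\pi$ preserves the quadratic forms, this subgroup spans a copy of $\C(H,q)$ in $\C$. Finally, $\C\cong\B\boxtimes\B'_\C$ for any non-degenerate fusion subcategory $\B\subseteq\C$ \cite[Theorem 3.13]{DGNO}, and we take $\B=\C(H,q)$.
\end{proof}

\end{document}
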